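\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Nonmonotonic betting and randomness deficiency]{Nonmonotonic betting and randomness deficiency for finite strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolmogorov-Loveland randomness was recently separated from Martin-L\"of randomness. This paper determines how far apart the two notions are on finite strings. Consider strings of length $n$ and randomness deficiency $d$, and probabilistic nonmonotonic betting strategies with programs of length $a$. Over a polynomial range of the parameters, the best such strategy reaches capital $2^{g}$ on the worst such string, where $g/d=a/(a+\Theta(\log(n/d)))$. For example, when $d=\sqrt n$, strategies of complexity $O(\log n)$ miss a constant fraction of the deficiency, and strategies of complexity $o(\log n)$ miss almost all of it. In contrast, one gambler who may bet on arbitrary events, or just on parities, misses a single bit. The last section lists some open questions.
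\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two of the oldest ways to say that a binary sequence is random are that it cannot be compressed, and that no gambler can get rich by betting on its bits. A computable gambler who reads from left to right misses some compressible sequences. Muchnik, Semenov and Uspensky \cite{MSU} studied the \emph{nonmonotonic} gambler, who also chooses which bit to bet on next. The resulting notion is Kolmogorov-Loveland randomness, and for more than twenty-five years it was open whether it equals Martin-L\"of randomness.

More general games do characterize Martin-L\"of randomness. Building on Merkle, Mihailovi\'c and Slaman \cite{MMS}, Rute \cite{Rute} showed this for bets on arbitrary a.e.\ decidable events in any computable probability space. He also introduced endomorphism and automorphism randomness as intermediate notions. Petrovi\'c showed that bets of conditional probability $1/2$ are enough \cite{PetPair}, but that nonmonotonic strategies lose a betting game on open sets \cite{PetOpen}. Finally, Liu and Meng \cite{LiuMeng} constructed a Kolmogorov-Loveland random sequence which is not Martin-L\"of random.

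This does not say how much a nonmonotonic gambler misses. Indeed, a separating sequence cannot be compressed at any computable unbounded rate \cite[Theorem~9.1]{MSU}. So it remained possible that nonmonotonic betting and compression agree up to logarithmic terms, which is the usual precision of algorithmic information theory. The natural place to ask this is the setting of finite strings, for which Kolmogorov \cite{Kolmogorov} introduced nonmonotonic rules. The \emph{randomness deficiency} of $x\in\{0,1\}^n$ is $\delta(x)=n-K(x\mid n)$. A gambler who starts with capital $1$ \emph{gains $g$} if her capital reaches $2^g$.

\begin{quote}
\emph{If $x$ has deficiency $d$, does some nonmonotonic strategy of complexity $O(\log n)$ gain $d-O(\log n)$ on $x$? Does one at least gain $(1-o(1))d$?}
\end{quote}

The closest earlier results are positive, and concern selection rules. Asarin \cite{Asarin} showed that small deficiency forces stable frequencies. Conversely, Durand and Vereshchagin \cite{DV} showed, roughly, that deficiency $d$ yields a rule of complexity $O(\log(n/d))$ which selects a subsequence with an excess of $\Omega(d/\log(n/d))$ zeros or ones. Bienvenu \cite{Bienvenu} related the bias that can be selected to the rate of compression when $d$ is linear in $n$.

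In this paper I show that both answers are no, and I find the trade-off between complexity and gain. Strategies may be partial and may toss coins. The definitions are in Section~\ref{sec:defs}.

\begin{thm}\label{thm:main}
There is a constant $C$ such that the following hold for all positive integers $n,d,a$ with $s:=\log(n/d)\geq C$.
\begin{enumerate}
\item If $d\geq C(a+\log n)^3$, then there is an $x\in\{0,1\}^n$ with $\delta(x)\geq d$ on which no nonmonotonic strategy of complexity at most $a$ gains
\[ d\cdot\frac{a}{a+s/C}. \]
\item If $d\geq C(a+\log n)^{10}$ and $a\geq C\log s$, then on every $x\in\{0,1\}^n$ with $\delta(x)\geq d$ some nonmonotonic strategy of complexity at most $a$ gains
\[ d\cdot\frac{a}{a+Cs}. \]
\end{enumerate}
\end{thm}

So in this range, the complexity needed to gain $(1-\varepsilon)d$ is $\Theta(\varepsilon^{-1}\log(n/d))$ for $\varepsilon\leq1/2$. Part (1) is the main result. Here are three instances of it.

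\begin{cor}\label{cor:main}
Let $d=\lfloor\sqrt n\rfloor$ and $n\to\infty$. For each of the following statements there are strings of length $n$ and deficiency at least $d$ on which it holds.
\begin{enumerate}
\item Given $a=o(\log n)$, strategies of complexity $a$ gain only $o(d)$.
\item Given $A$, no strategy of complexity $A\log n$ gains $(1-\varepsilon)d$, where $\varepsilon>0$ depends only on $A$.
\item No strategy of complexity $cd^{1/3}$ gains $d-d^{2/3}$, where $c>0$ is absolute.
\end{enumerate}
\end{cor}

The paper is organized as follows. Section~\ref{sec:defs} gives the definitions. It also shows that the finite versions of Rute's more general games lose only one bit, so the loss comes from having to bet on coordinates.

Section~\ref{sec:game} reduces part (1) to a finite game.

Section~\ref{sec:lower} proves part (1). The separations in \cite{PetOpen,LiuMeng} use congruence conditions. Here the string is hidden in a random tree of subcubes, arranged so that the gambler must guess, at each of many scales, how much of it to leave unread.

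Section~\ref{sec:upper} proves part (2), by reading the bits in a random order.

Section~\ref{sec:det} treats deterministic strategies. Part (1) applies to them, but my proof of part (2) needs coins. Without coins, I show that complexity $O(s\log^2s)$ suffices to gain $(1-\varepsilon)d$ for each fixed $\varepsilon$.

Last, Section~\ref{sec:further} lists open questions.

\section{Betting on finite strings}\label{sec:defs}

Fix $n\geq2$ and let $[n]=\{1,\dots,n\}$. For $S\subseteq[n]$, let $x_S$ be the restriction of $x$ to $S$. A set $S$ is coded by $n$ bits, so it determines $n$. Logarithms are in base $2$, and $u_+=\max(u,0)$.

\begin{defn}
A \textsc{betting tree} is a partial function $\sigma$ defined on a prefix-closed set of binary strings of length less than $n$, called histories. Its value at a history is a pair $(i,\beta)$, where $i\in[n]$ is a position not used at any shorter prefix, and $\beta\in[-1,1]$ is rational.

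The play on $x$ starts with the empty history and capital $1$. If $\sigma$ has value $(i,\beta)$ at the current history, then $x_i$ is \textsc{read} and appended to the history, and the capital is multiplied by $1+\beta$ if $x_i=1$ and by $1-\beta$ if $x_i=0$. The play stops when the history leaves the domain. The tree \textsc{gains $g$} on $x$ if the capital is at least $2^g$ at some point.
\end{defn}

\begin{defn}
A \textsc{(nonmonotonic) strategy} is an algorithm which enumerates a betting tree, each history after its prefixes. It may toss fair coins and need not halt. It is \textsc{deterministic} if it tosses no coins. It \textsc{gains $g$} on $x$ if its tree does so with probability at least $1/2$. Its \textsc{complexity} is the length of its shortest program in a fixed optimal language, where the parameters $n,d,a$ are given for free.
\end{defn}

A strategy can thus wait for a computation which may never end. This corresponds to a gambler on an infinite sequence who passes the time by reading irrelevant bits.

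I use two standard facts about prefix complexity $K$; see \cite{SUV}. The \emph{coding theorem} says that a lower semicomputable $P(z\mid y)\geq0$ with $\sum_zP(z\mid y)\leq1$ is $O(2^{-K(z\mid y)})$. \emph{Symmetry of information} says that
\[ K(u,v\mid y)=K(u\mid y)+K(v\mid u,y)+O(\log n) \]
for strings $u,v$ of length $O(n)$. For such strings it implies
\begin{equation}\label{eq:submod}
K(u,v,v'\mid y)+K(u\mid y)\leq K(u,v\mid y)+K(u,v'\mid y)+O(\log n).
\end{equation}

For comparison, here are finite counterparts of betting randomness and automorphism randomness \cite{Rute}. Both arguments are standard.

\begin{prop}
Let $1\leq d\leq n$. In each of the following games, one program of length $O(1)$ gains $d-1$ on every $x$ with $\delta(x)\geq d$.
\begin{enumerate}
\item The gambler bets on arbitrary subsets of $\{0,1\}^n$ at fair conditional odds.
\item The gambler picks a random invertible linear map $A$ of $\mathbb F_2^n$ and bets on the bits of $Ax$ from left to right.
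\end{enumerate}
\end{prop}

\begin{proof}
Enumerate the strings $y$ with $\delta(y)\geq d$. There are at most $2^{n-d}$. For (1), stake $2^{d-n}$ on each event $x=y$ in turn. The winning bet pays at least $2^{d-n}(2^n-2^{n-d})\geq2^{d-1}$. For (2), read $n-d+1$ bits of $Ax$ with zero stakes, wait for the first $y$ such that $Ay$ begins with these bits, and stake everything on the remaining bits of $Ay$. Each $y\neq x$ matches with probability at most $2^{-(n-d+1)}$, so the string found is $x$ with probability at least $1/2$.
\end{proof}

\section{Reduction to a finite game}\label{sec:game}

A strategy knows the program that enumerates the compressible strings. Nonetheless, in this section I show that it can be treated as if it knew nothing about the future of the enumeration. The proof uses the game method of Muchnik; see \cite{MMSV}.

\begin{defn}
A \textsc{responder} is a map from finite lists of $n$-bit strings to betting trees such that extending the list extends the tree (not necessarily properly). It need not be computable. A \textsc{random responder} is a probability distribution on responders.
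\end{defn}

\begin{lem}\label{lem:game}
Let $d,a,g\leq n$ be positive integers, and let $N\leq2^n$ be a power of $2$. Then at least one of the following holds.
\begin{enumerate}
\item There is a random responder such that, for every list of at most $N$ strings and every $x$ on it, the resulting tree gains $g$ on $x$ with probability at least $2^{-a-3}$.
\item There is an $x$ with $K(x\mid n)\leq\log N+O(\log n)$ on which no strategy of complexity at most $a$ gains $g+2$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a tree coarse if each $\beta$ is a multiple of $1/n$. There are finitely many coarse trees. Rounding every $\beta$ toward $0$ makes a tree coarse, and keeps at least the fraction $(1-1/n)^n\geq1/4$ of its capital.

Consider the following game with $N$ rounds. Bob holds a probability distribution on coarse trees, initially concentrated on the empty tree. In each round Alice names a string $x$, and then Bob moves mass from trees to their extensions. He loses unless the trees which gain $g$ on $x$ now have mass at least $2^{-a-3}$. He wins if he survives every round. The game has finite length, so it is determined.

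Suppose Bob has a winning strategy. Regard each of his moves as a Markov kernel on coarse trees. Sampling all the transitions in advance gives a random responder. Extending a tree does not lower its gain, so (1) holds.

Suppose Alice has a winning strategy. The statement that she wins from a given distribution, with a given number of rounds left, is first-order in the ordered field of reals. So it is decidable for rational distributions, and she has a winning strategy against rational moves which is computable from the parameters.

Let her play against the following Bob. He gives weight $2^{-a-1}$ to each program of length at most $a$, and the remaining weight to the empty tree. He runs all these programs on all coin sequences, and rounds their trees. After finitely many steps this gives a rational distribution on coarse trees, and running further is a legal move. When Alice names $x$, he runs the programs until his requirement for $x$ is met. Since Alice wins, there is a round in which this never happens. The string $x$ of that round is determined by the number of the round and the parameters, which gives the bound on $K(x\mid n)$. If some program of length at most $a$ gained $g+2$ on $x$, then the mass of trees gaining $g$ on $x$ would tend to at least $2^{-a-2}$, and the requirement would be met. So (2) holds.
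\end{proof}

\section{Strings on which nonmonotonic betting falls short}\label{sec:lower}

The idea of the proof is as follows. Suppose Alice lists $2^{c-D}$ random subcubes, each fixing $c$ bits. Their union has measure at most $2^{-D}$. When the subcube containing $x$ appears, some number $G$ of its fixed bits are still unread, and the gambler can gain about $G$ from it. If $G<D$, she has read too much. If $G$ is well above $D$, she has read too little, for then about $2^{G-D}$ of the subcubes agree with what she has seen. She has only $n$ bits to read, so she can react to very few of them, and she probably never reacts to the right one. Thus she must leave about a fraction $D/c$ of the string unread. Alice offers several values of $c$, the largest first. Reading cannot be undone, so the gambler must guess which value is the right one. Nesting the construction forces her to guess many times.

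\subsection{A random tree of subcubes}

Let $k,m,w,D$ be positive integers with
\begin{equation}\label{eq:params}
D\geq18m(m+w)\qquad\text{and}\qquad 2kD\cdot4^{4k/m}\leq n.
\end{equation}
Put $c_0=D$ and $c_{\ell+1}=\lceil4^{1/m}c_\ell\rceil$. Since $4^{1/m}m\geq m+1$, we have $c_{\ell+1}+m\leq4^{1/m}(c_\ell+m)$. Hence $c_\ell\leq2D\cdot4^{\ell/m}$, and any $k$ of the numbers $c_1,\dots,c_{4k}$ sum to at most $n$.

\emph{The nodes.} Form a rooted tree in which each node has a level as well as a depth. The root has level $0$. A node of depth less than $k$ and level $\ell$ has $2^{c_{\ell'}-D}$ children of level $\ell'$, for each $\ell'$ with $\ell<\ell'\leq4k$. Order siblings so that higher levels come first. Then order all nodes depth first, each node before its descendants.

\emph{The labels.} A labelling gives each non-root node $v$ of level $\ell$ a set $T_v$ of $c_\ell$ positions, disjoint from the sets of its ancestors, together with a bit value for each position of $T_v$. The \textsc{subcube} of $v$ consists of the strings which have the values prescribed by $v$ and its ancestors. Let $\omega$ be the random labelling obtained by making all these choices uniformly, from the root down, with fresh randomness at each node.

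\emph{The list.} A labelling determines a list: go through the nodes in order, and at each node of depth $k$ append its subcube in lexicographic order. There are at most $2^{4k}$ sequences of levels, and each contributes $2^{n-kD}$ entries. So the list has length at most
\[ N=2^{n-k(D-4)}. \]
Fix a responder. Given a labelling, let $\sigma^-(v)$ be its tree for the part of the list before $v$, and let $\sigma^+(v)$ be its tree for the list up to the end of the subtree of $v$. Note that $\sigma^-(v)$ depends only on the labels before $v$.

\emph{The hidden string.} Let $x$ be uniform in $\{0,1\}^n$. Choose a random path $\alpha_0,\alpha_1,\dots$ from the root as follows. To choose $\alpha_j$, where $j\leq k$, increase the level by $i\geq1$ with probability $2^{-i}$, and pick a uniformly random child of $\alpha_{j-1}$ of that level. If the new level exceeds $4k$, then $\alpha_j,\dots,\alpha_k$ do not exist. The path is \textsc{complete} if $\alpha_k$ exists. A sum of $k$ such increments has mean $2k$, so the path is complete with probability at least $1/2$. Take $\omega$, $x$ and the path to be independent.

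Let $\omega[v]$ be the labelling obtained from $\omega$ by replacing the values at $v$ and its ancestors with the corresponding bits of $x$. Unless stated otherwise, $\sigma^\pm$ refer to $\omega[v]$ for the last node $v$ of the path. If the path is complete, then $x$ is in the subcube of $\alpha_k$.

\begin{prop}\label{prop:planted}
For every responder and every $b>0$, the probability that the path is complete and $\sigma^+(\alpha_k)$ gains
\[ kD\,(b/k)^{1/m}+k(m+w)+w \]
on $x$ is at most $2\cdot2^{-b/160}+(k^2n+1)2^{-w}$.
\end{prop}

The proof needs some notation and four lemmas. Write $T_j=T_{\alpha_j}$. Let $U_j$ be the set of positions which $\sigma^-(\alpha_j)$ leaves unread on $x$, and let $U_{k+1}$ be the set which $\sigma^+(\alpha_k)$ leaves unread. These sets decrease with $j$. For $1\leq j\leq i\leq k$ put
\[ G_{j,i}=|U_j\cap T_i|, \]
with $G_{j,i}=\infty$ if $\alpha_i$ does not exist. Call $j$ \textsc{blind} if
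\begin{equation}\label{eq:blind}
\sum_{l=j}^{i}(G_{j,l}-D)\geq w
\end{equation}
for every $i$ with $j\leq i\leq k$. Call a bet \textsc{informed} if its position lies in $U_j\cap T_j$ for some $j$.

\subsection{Informed bets and blind indices}

\begin{lem}\label{lem:fair}
Let $I$ be the number of informed bets made by $\sigma^+(\alpha_k)$ on $x$. The probability that the path is complete and $\sigma^+(\alpha_k)$ gains $I+w$ on $x$ is at most $2^{-w}$.
\end{lem}

\begin{proof}
Condition on a complete path, on all the sets $T_v$, and on the values at all nodes off the path. Then $x$ is still uniform. Expose its bits in the following order. Play $\sigma^-(\alpha_1)$, expose $x_{T_1}$, continue the play with $\sigma^-(\alpha_2)$, expose $x_{T_2}$, and so on. After exposing $x_{T_k}$, finish the play with $\sigma^+(\alpha_k)$. Each tree is determined by the bits exposed before it is used, and a bet which is not informed is on an unexposed bit. So the product of the factors of the uninformed bets is a nonnegative martingale starting at $1$. By Ville's inequality it reaches $2^w$ with probability at most $2^{-w}$. Each informed bet at most doubles the capital.
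\end{proof}

The next lemma says that after a blind index the gambler reads nothing more.

\begin{lem}\label{lem:blind}
The probability that the path is complete and $U_{k+1}\neq U_j$ for some blind $j$ is at most $k^2n2^{-w}$.
\end{lem}

\begin{proof}
Fix $j\leq i\leq k$ and a node $u$ of depth $j-1$, and put $r=i-j+1$. For a descendant $v$ of $u$ of depth $i$, let $T$ be the union of the $r$ sets on the path from $u$ to $v$, excluding $u$. Its size depends only on $v$. Let $E_v$ be the set of pairs (labelling, $x$) such that, if $U$ is the set left unread by $\sigma^-(v)$ on $x$, then $|T\cap U|\geq rD+w$ and $\sigma^+(v)$ reads a position of $U$. The subtrees of the different $v$ are disjoint intervals in the order, and a position is read only once. So a given pair lies in at most $n$ of the sets $E_v$.

The law of $(\omega[v],x)$ is the law of $(\omega[u],x)$ conditioned on the event that the values on $T$ agree with $x$. This event has probability $2^{-|T|}$. Under the law of $(\omega[u],x)$, condition on the labelling and on the play of $\sigma^-(v)$ on $x$. This decides $E_v$. It leaves the bits of $x$ on $T\cap U$ uniform, since they are neither read nor fixed by the subcube of $u$. So on $E_v$ the conditional probability of agreement is at most $2^{-rD-w}$. Therefore
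\[ \PP\bigl((\omega[v],x)\in E_v\bigr)\leq2^{|T|-rD-w}\,\PP\bigl((\omega[u],x)\in E_v\bigr). \]
Also $\PP(\alpha_i=v\mid\alpha_{j-1}=u)\leq2^{rD-|T|}$. Multiplying, summing over $v$ and averaging over $u$ gives
\begin{equation}\label{eq:react}
\PP\bigl(\alpha_i\text{ exists and }(\omega[\alpha_i],x)\in E_{\alpha_i}\bigr)\leq n2^{-w}.
\end{equation}

Now suppose the path is complete, $j$ is blind and $U_{k+1}\neq U_j$. Let $i$ be the last index with $U_i=U_j$. The trees defining $U_i$ and $U_{i+1}$ do not depend on the values at $\alpha_{i+1},\dots,\alpha_k$, so they are the same under $\omega[\alpha_i]$. Under that labelling $\sigma^+(\alpha_i)$ extends the second of them, so it reads a position of $U_i$. Together with \eqref{eq:blind}, this shows that the event in \eqref{eq:react} occurs. There are at most $k^2$ pairs $(j,i)$.
\end{proof}

\subsection{Counting the good guesses}

If $j$ is not blind, let $i\geq j$ be least such that \eqref{eq:blind} fails, and call $\{j,\dots,i\}$ the \textsc{group} starting at $j$. If $i>j$, give each member $l$ the score $z_l=1$. If $i=j$, give $j$ the score
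\[ z_j=\min\Bigl(1,\bigl((G_{j,j}-m)_+/D\bigr)^m\Bigr). \]
Starting at $j$, take consecutive groups until the next starting index is blind or equals $k+1$. Let $\Sigma_j$ be the total score of these groups.

I will show that the gambler cannot expect any score without a comparable risk of being blind. First, here is a technical lemma.

\begin{lem}\label{lem:hyper}
Let $T$ be a uniformly random $c$-element subset of a set $F$, let $U$ be a fixed set, and put $Y=|T\cap U|$ and $y=(\E Y/D)^m$. Then
\[ \E\bigl((Y-m)_+/D\bigr)^m\leq y,\qquad\PP(Y\geq D)\leq2y^3,\qquad\PP(Y<D+w)\leq2y^{-3}. \]
\end{lem}

\begin{proof}
Let $\mu=\E Y$, which we may assume is positive, and let $M\geq1$ be an integer. Any $M$ distinct draws without replacement all lie in $U$ with probability at most $(\mu/c)^M$. So
\[ \E(Y-M)_+^M\leq\E\,Y(Y-1)\cdots(Y-M+1)\leq\mu^M. \]
A convex function of a sum has no larger expectation without replacement than with replacement \cite[Theorem~4]{Hoeffding}. So $\E z^Y\leq e^{-\mu(1-z)}$ for $0<z\leq1$, and
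\[ \E(Y+M)^{-M}\leq\E\frac1{(Y+1)\cdots(Y+M)}=\int_0^1\frac{(1-z)^{M-1}}{(M-1)!}\,\E z^Y\,dz\leq\mu^{-M}. \]
The first claim is the case $M=m$. With $M=3m$, Markov's inequality bounds the two probabilities by $y^3(1-3m/D)^{-3m}$ and $y^{-3}(1+(w+3m)/D)^{3m}$. Both extra factors are at most $2$ by \eqref{eq:params}.
\end{proof}

\begin{lem}\label{lem:score}
$\E\,2^{\Sigma_1/160}\leq2$.
\end{lem}

\begin{proof}
Let $\mathcal F_j$ be generated by $x$, by $\alpha_1,\dots,\alpha_j$, and by the labels of $\omega$ up to and including $\alpha_j$. I show by downward induction that $\E[2^{\Sigma_j/160}\mid\mathcal F_{j-1}]\leq2$ whenever $\alpha_{j-1}$ exists. This is clear for $j=k+1$. Fix $j\leq k$ and condition on $\mathcal F_{j-1}$ throughout. Let $q$ be the probability that $j$ is blind. Let $Z$ be the total score of the group starting at $j$, with $Z=0$ if $j$ is blind.

Let $F=[n]\smallsetminus(T_1\cup\dots\cup T_{j-1})$. If $\alpha_j$ exists and has level $\ell$, put
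\[ y=\Bigl(\frac{c_\ell}{D}\cdot\frac{|U_j\cap F|}{|F|}\Bigr)^m, \]
and otherwise put $y=\infty$.

\emph{Step 1: $\E\min(1,y)\leq8\,\PP(y\geq4)$.} Condition also on all of $\omega$. Then $y$ is a function of the choice of $\alpha_j$, and all its values are computed in the one labelling $\omega[\alpha_{j-1}]$. A child of level $\ell+1$ comes before every child of level $\ell$, so its unread set contains theirs. Also $c_{\ell+1}^m\geq4c_\ell^m$. Hence every value of $y$ at level $\ell+1$ is at least $4$ times every value at level $\ell$. Since level $\ell+1$ is half as likely as level $\ell$,
\[ \PP(y\geq4z)\geq\tfrac12\PP(y\geq z)\qquad(z>0). \]
It follows that
\[ \E\min(1,y)\leq\sum_{r\geq1}4^{1-r}\PP(y\geq4^{-r})\leq\sum_{r\geq1}4^{1-r}2^{r+1}\PP(y\geq4)=8\,\PP(y\geq4). \]

\emph{Step 2: $\PP(y\geq4)\leq2q$ and $\E[2^Z-1]\leq5\,\E\min(1,y)$.} This time condition also on the whole path and on the labels before $\alpha_j$. If $\alpha_j$ does not exist, then $j$ is blind and $Z=0$. Otherwise $U_j$ and $y$ are determined. By symmetry, each existing $T_i$ with $i\geq j$ is a uniformly random subset of $F$ of a fixed size. Levels increase along the path, so Lemma~\ref{lem:hyper} applies to $G_{j,j+r-1}$ with a parameter at least $4^{r-1}y$, which equals $y$ when $r=1$.

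If the group has $r$ members, then $G_{j,j+r-1}<D+w$. So when $y\geq4$, the index $j$ is blind with probability at least $1-\sum_{r\geq1}2\cdot4^{-3r}\geq1/2$. This gives the first inequality.

If the group has $r\geq2$ members, then moreover $G_{j,j}\geq D$. So this has probability at most
\[ \min\bigl(2y^3,\;2(4^{r-1}y)^{-3}\bigr)\leq2\cdot4^{1-r}\min(1,y). \]
(For $0<y<1$, take the geometric mean of the two bounds with weights $2/3$ and $1/3$.) If the group has one member, then $2^Z-1\leq z_j$, and this case contributes at most $\min(1,y)$ to the mean by Lemma~\ref{lem:hyper}. The second inequality follows, because $1+\sum_{r\geq2}2^r\cdot2\cdot4^{1-r}=5$.

\emph{Step 3: the induction.} Steps 1 and 2 give $\E[2^Z-1]\leq80q$. By convexity, $\E[2^{Z/160}-1]\leq q/2$. If $j$ is blind, then $\Sigma_j=0$. If the group is $\{j,\dots,i\}$, then $\Sigma_j=Z+\Sigma_{i+1}$, and both this event and the value of $Z$ on it are determined by $\mathcal F_i$. By the induction hypothesis,
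\[ \E\,2^{\Sigma_j/160}\leq q+2(1-q)+2\,\E[2^{Z/160}-1]\leq2.\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:planted}]
Form the groups starting at $1$. They cover $\{1,\dots,j^*-1\}$, where $j^*$ is blind or equals $k+1$. Put $z_l=0$ for $l\geq j^*$. For a group $\{j,\dots,i\}$ we have
\[ \sum_{l=j}^iG_{l,l}\leq\sum_{l=j}^iG_{j,l}<(i-j+1)D+w. \]
For a group $\{j\}$ with $z_j<1$ we have $G_{j,j}\leq Dz_j^{1/m}+m$. Hence, by concavity,
\[ \sum_{l<j^*}G_{l,l}\leq D\sum_{l=1}^kz_l^{1/m}+k(m+w)\leq kD\,(\Sigma_1/k)^{1/m}+k(m+w). \]
On a complete path outside the event of Lemma~\ref{lem:blind}, no position of $U_{j^*}$ is read, so the left side bounds the number of informed bets. By Lemma~\ref{lem:score}, $\Sigma_1\leq b$ except with probability $2\cdot2^{-b/160}$. Now apply Lemma~\ref{lem:fair}.
\end{proof}

\subsection{Choosing the parameters}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(1)]
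Let $C_0$ be a large integer constant, and put
\begin{gather*}
b=160(a+7),\qquad s_0=\lfloor s/16\rfloor,\qquad m=\lceil2b/s_0\rceil,\qquad k=ms_0,\\
w=a+C_0\lceil\log n\rceil,\qquad D=\lceil d/k\rceil+w.
\end{gather*}
Each of $k,m,w$ is $O(a+\log n)$. So if $C$ is large enough, then $d\geq18k^2(m+w)$. It follows that $D\geq18m(m+w)$ and $kD\leq d+k(w+1)\leq2d$. Also $2kD\cdot4^{4k/m}\leq4d\cdot2^{s/2}\leq n$. Thus \eqref{eq:params} holds.

Let $g=\lceil kD(b/k)^{1/m}\rceil+k(m+w)+w$. Then
\[ \frac{g+2}{d}\leq\Bigl(\frac bk\Bigr)^{1/m}+\frac{4k(m+w)}d\leq\Bigl(\frac bk\Bigr)^{1/m}+\frac1{4k}. \]
If $m=1$, then $k=s_0\geq2b$, and the right side is $(b+\frac14)/s_0\leq4b/(4b+s_0)$. If $m\geq2$, then $m\leq4b/s_0$, and the right side is at most $2^{-1/m}+\frac1{4m}\leq1-\frac1{4m}\leq1-\frac{s_0}{16b}$. In both cases
\[ \frac{g+2}{d}\leq\frac{16b}{16b+s_0}\leq\frac a{a+s/C} \]
for large $C$, since $b\leq1280a$ and $s_0\geq s/32$.

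Apply Lemma~\ref{lem:game} with this $g$ and $N=2^{n-k(D-4)}$. Suppose its first alternative holds. Choose the responder independently of $\omega$, $x$ and the path. Then with probability at least $2^{-a-4}$, the path is complete and $\sigma^+(\alpha_k)$ gains $g$ on $x$. But by Proposition~\ref{prop:planted} this probability is at most $2^{-a-6}+(n^3+1)2^{-w}\leq2^{-a-5}$.

So the second alternative holds. It gives a string $x$ on which no strategy of complexity at most $a$ gains $g+2$, and
\[ \delta(x)\geq k(D-4)-O(\log n)\geq d+(w-4)-O(\log n)\geq d. \]
The last step holds for large $C_0$, because the constant in Lemma~\ref{lem:game} is absolute.
\end{proof}

\section{Betting in a random order}\label{sec:upper}

In this section I prove Theorem~\ref{thm:main}\,(2). The starting point is an idea from \cite{MSU}, also used in \cite{MMNRS,DV}: by waiting until the bits she has read are compressed, the gambler learns a time by which other bits are compressed too. Here she reads in a random order, and pauses at $O(s/\varepsilon)$ checkpoints. At each one her program must tell her how much compression to wait for. This takes only $O(1)$ bits per checkpoint on average, because the deficiency of a random subset is concentrated around a nearly convex function of its density.

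\subsection{The deficiency of a random subset}

Let $S_p$ be the random set which contains each position independently with probability $p$. Put
\[ f(x,S)=|S|-K(x_S\mid S),\qquad\varphi(x,p)=\E f(x,S_p). \]
Directly from the definition, $f(x,[n])=\delta(x)+O(1)$ and
\begin{equation}\label{eq:basic}
-O(1)\leq f(x,S)\leq|S|,\qquad f(x,S)\geq\delta(x)-(n-|S|)-O(1).
\end{equation}

\begin{lem}\label{lem:cons}
Let $\xi$ be a tuple of at most three random subsets of $[n]$ whose joint law is invariant under permutations of $[n]$. Let $S$ be a fixed Boolean combination of them. Then for every $x$, the quantity $|K(x_S\mid S)-K(x_S\mid\xi)|$ has mean $O(\log n)$, and is $O(\log n)$ except with probability $n^{-4}$.
\end{lem}

\begin{proof}
Clearly $K(x_S\mid\xi)\leq K(x_S\mid S)+O(1)$. Given $S$ and the sizes of the atoms generated by $\xi$, the tuple $\xi$ is uniformly distributed. So its law given $S$ is bounded by a measure of total mass at most $(n+1)^8$ which is computable from $S$. By the coding theorem, $\E[2^{-K(x_S\mid\xi)}\mid S]\leq n^{O(1)}2^{-K(x_S\mid S)}$. Now use the inequalities of Jensen and Markov.
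\end{proof}

The next proof uses two facts about functions of independent random variables. The Efron-Stein inequality \cite[Theorem~3.1]{BLM} says that $\Var Z\leq\sum_i\E(Z-Z_i)^2$ whenever $Z_i$ does not depend on the $i$th variable. Finner's inequality \cite{Finner} says that if $H_1,\dots,H_r$ are nonnegative and each variable affects at most $M$ of them, then $\E\prod_iH_i^{1/M}\leq\prod_i(\E H_i)^{1/M}$. Part (1) below is an algorithmic form of Han's inequality for entropies.

\begin{lem}\label{lem:regular}
Let $\delta(x)\leq\bar d$, where $1\leq\bar d\leq n$ is an integer.
\begin{enumerate}
\item On each subinterval of $[0,1]$, the function $\varphi(x,\cdot)$ exceeds its chord by at most $O(\log n)$.
\item If $p\leq1-1/n$, then $\Var f(x,S_p)=O(\bar d\log^5n)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put each position independently into one of three disjoint sets $R,B,B'$, with probabilities $p-u$, $u$ and $u$, or else into none. Apply \eqref{eq:submod} to $x_R,x_B,x_{B'}$ with condition $(R,B,B')$. By Lemma~\ref{lem:cons},
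\[ 2\varphi(x,p)\leq\varphi(x,p-u)+\varphi(x,p+u)+O(\log n). \]
Let $Q$ be the maximum of $\varphi$ minus its chord on the given interval. Use the inequality at a point $p$ where $Q$ is attained, with $u$ the distance to the nearer endpoint. This gives $2Q\leq Q+O(\log n)$.

(2) Let $J=\lceil\bar d\ln n\rceil$. Then $S_p$ is the union of $J$ independent copies of $S_\beta$ for some $\beta\leq1/\bar d$. Let $B$ be one copy and $R$ the union of the others, and let $v=f(x,R\cup B)-f(x,R)$. By the Efron-Stein inequality the variance is at most $J\,\E v^2$. Since $|v|=O(n)$, it is enough to show that $|v|=O(\log^2n)$ except with probability $O(n^{-4})$. Define
\[ H_{R,B}(y)=2^{|B\smallsetminus R|-K(y_{B\smallsetminus R}\mid y_R,R,B)}. \]
By symmetry of information and Lemma~\ref{lem:cons}, $v=\log H_{R,B}(x)+O(\log n)$ except with probability $2n^{-4}$. Also $\log H_{R,B}(x)\geq-O(1)$. So assume that $\log H_{R,B}(x)\geq V$ with probability at least $n^{-4}$. It remains to show that $V=O(\log^2n)$.

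Let $r=\bar d$ and take independent copies $B_1,\dots,B_r$ of $B$, all with the same $R$. By Jensen's inequality, with probability at least $n^{-4r}$ we have $\log H_{R,B_i}(x)\geq V$ for every $i$. Let $M=\lceil\log n\rceil+2$. Delete each position from all but the first $M$ of the sets $B_i$ containing it, and let $Z$ be the total number of deletions. Then
\[ \E2^Z\leq\bigl(1+2^{-M}(1+\beta)^r\bigr)^n\leq3. \]
So with probability at least $n^{-4r}/2$, all $r$ inequalities hold and $Z\leq4r\log n+3$.

Let $H_i$ be the average of $H_{R,B_i}$ over the bits at the positions deleted from $B_i\smallsetminus R$, and let $W=\prod_iH_i^{1/M}$. Averaging over one bit lowers a nonnegative function by a factor of at most $2$. So on the event above,
\[ W(x)\geq2^{(rV-4r\log n-3)/M}. \]
For each fixed $y_R$, each $H_i$ has mean at most $1$ over the other bits of $y$, and each of those bits affects at most $M$ of the $H_i$. By Finner's inequality, $W$ has mean at most $1$ on $\{0,1\}^n$.

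Now draw $R,B_1,\dots,B_r$ independently from a reference law instead: choose a size uniformly from $\{0,\dots,n\}$, and then a uniform set of that size. The resulting average of $W$ is lower semicomputable from $n$ and $r$, and has mean at most $1$. By the coding theorem its value at $x$ is at most $n^{O(1)}2^{\delta(x)}\leq n^{O(1)}2^r$. The true joint law is at most $(n+1)^{r+1}$ times the reference law. Therefore
\[ \tfrac12n^{-4r}\,2^{(rV-4r\log n-3)/M}\leq(n+1)^{r+1}n^{O(1)}2^r. \]
Taking logarithms and dividing by $r$ gives $V=O(M\log n)=O(\log^2n)$.
\end{proof}

\subsection{The strategy}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(2)]
Fix $x$ with $\delta(x)\geq d$. Let $\bar d$ be the least number of the form $\min(n,2^id)$, $i\geq0$, which is at least $\delta(x)$. Then $\bar d\leq2\delta(x)$, and $\bar d$ is described by $O(\log s)$ bits. Let $\varepsilon\leq1/8$ be the reciprocal of an integer. It is chosen in Step 5, and satisfies $1/\varepsilon=O(a)$.

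\emph{Step 1: the checkpoints.} Put
\[ p_j=(1+\bar d/n)\bigl(1-(1-\varepsilon)^j\bigr), \]
so that $n(1-p_j)=(n+\bar d)(1-\varepsilon)^j-\bar d$. Let $k$ be the last $j$ for which this is at least $1$, and put $\Delta=\varepsilon\bar d/k$. Then $2\leq k=O(s/\varepsilon)$, and the choice of $\varepsilon$ will make $k=O(a+\log n)$. Since $d\geq C(a+\log n)^{10}$, we may assume that
\begin{equation}\label{eq:Delta}
\Delta^2\geq C'k\bar d\log^5n
\end{equation}
for as large a constant $C'$ as we like. Write $\varphi_j=\varphi(x,p_j)$. By the choice of $k$, we have $n(1-p_{k-1})=O(\varepsilon\bar d)$. So \eqref{eq:basic} and Lemma~\ref{lem:regular}\,(1) give
\begin{equation}\label{eq:ends}
\varphi_0\leq0,\qquad-O(1)\leq\varphi_j\leq\delta(x)+O(\log n),\qquad\varphi_{k-1}\geq\delta(x)-O(\varepsilon\bar d).
\end{equation}

\emph{Step 2: regular stages.} Let $K_t$ be a computable, integer-valued, nonincreasing approximation to $K$. Using $K_t$ in place of $K$, define $\delta^t$, $f^t$ and $\varphi^t_j(y)=\E f^t(y,S_{p_j})$. Call the stage $t$ regular if every $y\in\{0,1\}^n$ with $\delta^t(y)\leq\bar d$ satisfies
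\begin{gather}
\varphi^t_{j+1}(y)\geq(2-\varepsilon)\varphi^t_j(y)-(1-\varepsilon)\varphi^t_{j-1}(y)-\Delta\qquad(0<j<k),\label{eq:convex}\\
\Var f^t(y,S_{p_j})\leq\Delta^2/(100k)\qquad(0\leq j\leq k).\label{eq:var}
\end{gather}
This is decidable. Only finitely many values of $K$ are involved, and $p_{j+1}-p_j=(1-\varepsilon)(p_j-p_{j-1})$. So by Lemma~\ref{lem:regular} and \eqref{eq:Delta}, all late stages are regular. Discard the other stages and renumber. Since $\delta^t(x)\leq\bar d$, now \eqref{eq:convex} and \eqref{eq:var} hold for $x$ at every stage and in the limit.

\emph{Step 3: the bets.} Let $h_j=\lfloor\varphi_j/\Delta\rfloor$, and let $\mathcal J$ be an interval in $\{1,\dots,k-1\}$. The gambler samples $R_0\subseteq\dots\subseteq R_k$, treating the positions independently and alike, so that $R_j$ has the law of $S_{p_j}$. She reads $R_{\min\mathcal J}$ with zero stakes. Then for each $j\in\mathcal J$ in turn, she waits for the first stage $\tau$ with
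\[ f^\tau(x,R_j)\geq(h_j-1)\Delta. \]
She then reads $R_{j+1}\smallsetminus R_j$. She bets so that her capital is multiplied by $2^{f^\tau(x,R_{j+1})}$ divided by the average of this quantity over all values of the new bits. (Conditional averages give the stakes.) The divisor is at most
\[ A_j=2^{|R_j|}\sum_z2^{-K(z\mid R_{j+1})}, \]
where $z$ ranges over the extensions of $x_{R_j}$ to $R_{j+1}$. Given $R_j$ and $|R_{j+1}|$, the set $R_{j+1}$ is uniformly distributed. So the coding theorem gives $\E[A_j\mid R_j]\leq n^{O(1)}2^{f(x,R_j)}$.

Let $t_j$ be the first stage $t$ with $\varphi^t_j(x)\geq\varphi_j-4\Delta$. It does not depend on the coins. By the inequalities of Chebyshev and Markov, each of the following fails with probability at most $1/(100k)$:
\begin{align*}
|f(x,R_j)-\varphi_j|&\leq\Delta, & f^{t_j-1}(x,R_j)&<\varphi_j-3\Delta\quad(\text{if }t_j>0),\\
\log A_j&\leq f(x,R_j)+\Delta, & f^{t_j}(x,R_{j+1})&\geq\varphi^{t_j}_{j+1}(x)-\Delta.
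\end{align*}
So with probability more than $1/2$ they hold for all $j\in\mathcal J$. Assume that they do. The threshold $(h_j-1)\Delta$ lies in $(\varphi_j-2\Delta,\varphi_j-\Delta]$. Hence the wait ends, and it ends at a stage $\tau\geq t_j$. By \eqref{eq:convex},
\[ \varphi^{t_j}_{j+1}(x)\geq(2-\varepsilon)(\varphi_j-4\Delta)-(1-\varepsilon)\varphi_{j-1}-\Delta. \]
Since $\log A_j\leq\varphi_j+2\Delta$, step $j$ adds at least
\[ \gamma_j=(1-\varepsilon)(\varphi_j-\varphi_{j-1})-12\Delta \]
to the logarithm of the capital. So the strategy gains $\sum_{j\in\mathcal J}\gamma_j$. By \eqref{eq:ends},
\begin{equation}\label{eq:total}
\sum_{j=1}^{k-1}\gamma_j\geq(1-O(\varepsilon))\,\delta(x).
\end{equation}

\emph{Step 4: the program.} For $0<j<k$ let $\kappa_j=\varphi_{j+1}-\varphi_j-(1-\varepsilon)(\varphi_j-\varphi_{j-1})$. Then $\kappa_j\geq-\Delta$ by \eqref{eq:convex}, and by \eqref{eq:ends},
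\[ \varphi_1+\sum_j\kappa_j=\varphi_k-(1-\varepsilon)(\varphi_{k-1}-\varphi_0)\leq O(\varepsilon\bar d)=O(k\Delta). \]
So $|\varphi_1|+\sum_j|\kappa_j|=O(k\Delta)$. The integers
\[ r_j=h_{j+1}-h_j-\lfloor(1-\varepsilon)(h_j-h_{j-1})\rfloor=\kappa_j/\Delta+O(1) \]
therefore satisfy $\sum_j|r_j|=O(k)$. Code each $r_j$ in a self-delimiting way with $O(\log(2+|r_j|))$ bits. Each code has length $O(\log k)$, and together they have length $O(k)$. The program for $\mathcal J$ consists of the codes of the $r_j$ for $j\in\mathcal J$, and of $O(\log(s/\varepsilon))$ more bits. These give $\bar d$, $\varepsilon$, $\mathcal J$, and the values $h_{j-1},h_j$ for $j=\min\mathcal J$.

\emph{Step 5: the choice of $\varepsilon$ and $\mathcal J$.} Let $C_1$ be a large constant. Suppose first that $a\geq C_1s$. Take $\mathcal J=\{1,\dots,k-1\}$. The program has length $O(s/\varepsilon)$, which is at most $a$ for a suitable $\varepsilon=\Theta(s/a)$. By \eqref{eq:total} it gains $(1-u)d$, where $u=O(s/a)$, and $u\leq1/2$ if $C_1$ is large. Since $1-u\geq1/(1+2u)$, the gain is at least $da/(a+Cs)$.

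Now suppose that $a<C_1s$. Take for $\varepsilon$ a constant so small that the sum in \eqref{eq:total} is at least $d/2$. Then $k=O(s)$. Since $a\geq C\log s$, each code has length at most $a/4$. So $\{1,\dots,k-1\}$ splits into $O(s/a)$ intervals, on each of which the codes have total length at most $a/2$. For one of these intervals $\mathcal J$ we have $\sum_{j\in\mathcal J}\gamma_j=\Omega(da/s)$, which is at least $da/(a+Cs)$ for large $C$. Its program has length at most $a/2+O(\log s)\leq a$.
\end{proof}

\section{Betting without coins}\label{sec:det}

By Theorem~\ref{thm:main}\,(1), gaining a fixed fraction of the deficiency requires complexity $\Omega(s)$. Deterministic strategies come within a factor $\log^2s$ of this.

\begin{thm}\label{thm:det}
For each $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. If $s=\log(n/d)\geq2$ and $d\geq C_\varepsilon\log^4n$, then on every $x\in\{0,1\}^n$ with $\delta(x)\geq d$ some deterministic strategy of complexity at most $C_\varepsilon s\log^2s$ gains $(1-\varepsilon)d$.
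\end{thm}

\begin{proof}
Take $\varepsilon$ small and rational. It is enough to gain $(1-O(\varepsilon))\delta(x)$. Choose $\bar d$ as in the last proof, and write $f(S)=f(x,S)$.

The play consists of rounds. Each round cuts the unread positions into $M$ consecutive blocks of nearly equal size, and reads all but at most $M/4$ of them. So it at least halves the number of unread positions. We stop when at most $\varepsilon d$ remain, which takes at most $L=\lceil s+\log(1/\varepsilon)\rceil$ rounds. The number $M=O_\varepsilon(\log s)$ is chosen below.

Every set that occurs is described by $O(LM+\log n)$ bits. So by \eqref{eq:submod} and the coding theorem, there is a $\rho=O_\varepsilon(\log^2n)$ with the following properties. The value $f(R\cup B)-f(R)$ of an unread block $B$ is at most $\bar d+\rho$, and it never falls more than $\rho$ below an earlier value as the read set $R$ grows. Also, the average of $2^{f(R\cup B)}$ over the bits in $B$ is at most $2^{f(R)+\rho}$. Put $\eta=\varepsilon\bar d/(LM)$. Then $\eta\geq2\rho$ for large $C_\varepsilon$.

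The \emph{class} of an unread block is the least $i\geq0$ such that its value has been at most $\eta(1+\varepsilon)^i$ throughout the round so far. Classes never decrease, and there are $\Lambda=O_\varepsilon(\log(Ms))$ of them. Choose $M$ with $M\geq4\Lambda/\varepsilon^2$.

A round has phases $i=0,1,\dots$. Phase $i$ reads blocks of current class $i$, one at a time, until none is left. No block enters class $i$ during this phase, since the lower classes are empty. Running all the phases would read all $M$ blocks. Instead, end the round after the last phase which would read at least $\varepsilon^{-2}$ blocks. This leaves at most $\Lambda/\varepsilon^2\leq M/4$ blocks.

Phase $0$ uses zero stakes. Consider a nonempty phase $i\geq1$, and let $R$ be the read set at its start. Let $\theta$ be the largest multiple of $\eta$ not exceeding $f(R)+\eta(1+\varepsilon)^{i-1}-\rho$. Every block $B$ of class $i$ has $f(R\cup B)\geq\theta$. Read first, with zero stakes, the one for which the approximation $f^t(R\cup B)$ reaches $\theta$ last, and wait for that stage $t$. On each later block $B$ of the phase, bet in proportion to $2^{f^t(R\cup B)}$, as in Step 3 above. This adds at least $\theta-f(R)-\rho$ to the logarithm of the capital.

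Give a block read in phase $i$ the weight $W=\eta(1+\varepsilon)^i$. Every block which is not the first of its phase adds at least $(1-\varepsilon)W-2\eta$. If the last phase of a round has block weight $W$, then the first blocks of that round weigh at most $2W/\varepsilon$ together. This is at most a $2\varepsilon$ fraction of the weight of the last phase. Reading a block raises $f$ of the read set by at most its weight. So by \eqref{eq:basic} the total weight is at least $\delta(x)-\varepsilon d-O(1)$, and the gain is at least
\[ (1-\varepsilon)(1-2\varepsilon)\bigl(\delta(x)-\varepsilon d-O(1)\bigr)-2\eta LM=(1-O(\varepsilon))\,\delta(x). \]

The program lists the blocks in the order they are read, marks where phases begin, and gives $\theta/\eta$ for each nonempty phase. This takes $O_\varepsilon(\log s)$ bits for each of at most $LM$ blocks.
\end{proof}

\section{Further directions}\label{sec:further}

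The two halves of Theorem~\ref{thm:main} match for probabilistic strategies. For deterministic strategies, Theorem~\ref{thm:det} leaves a factor of $\log^2s$ and says little about the dependence on $\varepsilon$.

\begin{question}
Does Theorem~\ref{thm:main}\,(2) hold for deterministic strategies?
\end{question}

The exponent $3$ in Theorem~\ref{thm:main}\,(1) is tied to the construction. Neighboring levels differ by about $D/m$ unread fixed bits, while the number of such bits fluctuates by about $\sqrt D$. For bounded $s$, the two become comparable when $a$ is near $d^{1/3}$. I do not know whether this is a limit of the method or of the phenomenon.

\begin{question}
Is there always a strategy of complexity $d^{1/3}\log^{O(1)}n$ which gains $d-d^{1/3}\log^{O(1)}n$?
\end{question}

Finally, bets on single bits lose a fixed fraction of the deficiency at logarithmic complexity, while bets on arbitrary parities lose one bit. It would be interesting to know the trade-off for the games in between, such as bets on events which each depend on a bounded number of bits.

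\end{document}
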